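\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\Z{\mathbb Z}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\M{\operatorname{\mathcal M}}

\title[Optimal smoothing by the fractional maximal operator]
{Optimal smoothing by the discrete fractional maximal operator on Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the theorems of Heikkinen and Tuominen on the discrete fractional maximal operator of order $\alpha>0$. On a doubling metric measure space, we show that it maps the Haj\l asz--Triebel--Lizorkin space $\dot M^s_{p,\infty}$ into $\dot M^{s+\alpha}_{p,q}$ for every $q>0$, provided that $s+\alpha<1$ and $p>Q/(Q+s)$. On Ahlfors regular spaces we find all bounded pairs of spaces with $s+\alpha<1$, endpoints included. In $\rn$, with $C^2$ partitions of unity and $1<p<\infty$, the smoothing persists exactly as long as $s+\alpha<1+1/p$. The standard fractional maximal operator has the same range if $n\ge3$ and $p\ge (n+1)/(n-1)$, but not if $n\ge2$ and $p<n/(n-1)$.
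\end{abstract}

\maketitle

\section{Introduction}
The regularity theory of maximal functions began with Kinnunen's proof \cite{K} that the Hardy--Littlewood maximal operator preserves $W^{1,p}(\rn)$, $p>1$. Korry \cite{Ko} treated Triebel--Lizorkin spaces of smoothness less than one. Kinnunen and Saksman \cite{KS} found that the fractional maximal operator
\[
\M_\alpha u(x)=\sup_{r>0}r^\alpha\fint_{B(x,r)}|u|
\]
creates smoothness: for $\alpha\ge1$ it maps Lebesgue spaces into first order Sobolev spaces. Endpoint gradient bounds for $0<\alpha<1$ were later obtained by Beltran, Ramos and Saari \cite{BRS} for smooth and lacunary variants, and by Weigt \cite{W} for $\M_\alpha$ itself.

The closest earlier work is that of Heikkinen and Tuominen \cite{HT}, who studied the discrete operator $\M^*_\alpha$ on doubling metric measure spaces of dimension $Q$. For $s>0$, $\alpha\ge0$, $s+\alpha<1$ and $Q/(Q+s)<p<\infty$, they proved the boundedness of
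\begin{equation}\label{HT}
\M_\alpha^*\colon\dot M^s_{p,q}\to\dot M^{s+\alpha}_{p,q}\quad\Big(q>\frac Q{Q+s}\Big),
\qquad
\M_\alpha^*\colon\dot N^s_{p,q}\to\dot N^{s+\alpha}_{p,q}\quad(0<q<\infty).
\end{equation}
Here $\dot M^s_{p,q}$ and $\dot N^s_{p,q}$ are the Haj\l asz--Triebel--Lizorkin and Haj\l asz--Besov spaces of Koskela, Yang and Zhou \cite{KYZ}. As far as we know, \eqref{HT} has not been improved. We ask whether its target spaces are optimal, and which of its restrictions are needed.

For $\alpha>0$, the Triebel--Lizorkin target is not optimal. We show in Theorem \ref{thm TL} that
\[
\M_\alpha^*\colon\dot M^s_{p,\infty}\to\dot M^{s+\alpha}_{p,q}\qquad\text{is bounded for every } q>0 .
\]
Thus the largest space of the scale is mapped into all the spaces of the target scale. The Riesz potential, being an isomorphism from $\dot F^s_{p,q}(\rn)$ onto $\dot F^{s+\alpha}_{p,q}(\rn)$, has no such property. We also remove the restriction on $q$ when $\alpha=0$, and prove an estimate at $p=Q/(Q+s)$. Theorem \ref{thm class} shows that, for $\alpha>0$ and $s+\alpha<1$, these results give every bounded pair of spaces with the same $p$ when the measure is Ahlfors regular.

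In $\rn$ we go beyond the restriction $s+\alpha<1$. If the partitions of unity are of class $C^2$, $1<p<\infty$ and $0<q\le\infty$, then each of
\begin{equation}\label{eucl}
\M_\alpha^*\colon\dot F^s_{p,\infty}(\rn)\to\dot F^{s+\alpha}_{p,q}(\rn),\qquad
\M_\alpha^*\colon\dot B^s_{p,q}(\rn)\to\dot B^{s+\alpha}_{p,q}(\rn)
\end{equation}
is bounded if and only if $s+\alpha<1+1/p$; see Theorems \ref{thm B}, \ref{thm F} and \ref{thm corner}. The same holds for $\M_\alpha$ if $n\ge3$ and $p\ge(n+1)/(n-1)$. It is false for $\M_\alpha$ if $n\ge2$ and $p<n/(n-1)$ (Theorem \ref{thm comb}), although the two operators are pointwise comparable. We do not find the exact range for $\M_\alpha$ in the remaining cases, see Remark \ref{rem open}.

In \cite{HT}, all scales are estimated uniformly. We use at each point only the scale at which the supremum is attained. For $\alpha>0$, the average at that scale is much larger than the averages at much larger scales. This observation is central in Weigt's work \cite{W}. Above smoothness one, it gives only a lower bound for second differences, and we convert that into a two-sided bound. The threshold $1+1/p$ is familiar from the theorem of Bourdaud and Meyer \cite{BM} and Oswald \cite{O} on the map $u\mapsto|u|$. For $\M_\alpha$ we use that theorem, together with a single scale Fourier estimate of the kind used in \cite{BRS}.

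\section{Preliminaries and notation}
Throughout, $(X,d,\mu)$ is a metric space with a Borel regular doubling measure, and balls have positive and finite measure. We fix $Q\ge1$ such that
\[
\mu(B(x,R))\le C(R/r)^Q\mu(B(y,r))\qquad\text{for }y\in B(x,R),\ 0<r\le R.
\]
Functions are real valued. We write $u_B=\fint_Bu\,d\mu$, $\M=\M_0$ and $f_-=\max\{-f,0\}$. The letter $C$ stands for constants independent of the functions involved, and $a\approx b$ means $C^{-1}a\le b\le Ca$. We often use the fact that convolution with a sequence decaying geometrically in both directions is bounded on $l^q(\Z)$ for all $0<q\le\infty$.

\subsection*{The discrete fractional maximal function}
We recall the construction from \cite{KL,HKNT,HT}. For each rational $r>0$, cover $X$ by balls $B(x_i,r)$ such that the balls $B(x_i,6r)$ have overlap at most $c_0$. Take $c_0/r$-Lipschitz functions $\ph_i\ge0$ with $\sum_i\ph_i=1$, $\ph_i=0$ outside $B(x_i,6r)$ and $\ph_i\ge1/c_0$ in $B(x_i,3r)$. The constant $c_0$ is independent of $r$. For locally integrable $v$ and $u$, and $\alpha\ge0$, put
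\[
v_r=\sum_i\ph_i\,v_{B(x_i,3r)},\qquad \M^*_\alpha u=\sup_r r^\alpha|u|_r .
\]
By doubling, for $v\ge0$ and $c\in\mathbb R$,
\begin{gather}
v_{B(x,r)}\le Cv_r(x),\qquad |v_r(x)-c|\le C\fint_{B(x,9r)}|v-c|\,d\mu,\label{conv1}\\
|v_r(x)-v_r(y)|\le C\frac{d(x,y)}r\fint_{B(x,10r)}|v-c|\,d\mu\qquad\text{if }d(x,y)\le r.\label{conv2}
\end{gather}
In particular, $\M^*_\alpha u\approx\M_\alpha u$. As in \cite{HT}, all norm estimates are stated for locally integrable $u$ with $\M_\alpha u\not\equiv\infty$, and boundedness is understood in this sense.

\subsection*{The optimal scale}
Given such a function $u$, write
\[
v=|u|,\qquad F=\M_\alpha^*u,\qquad F_j=\sup_{2^{-j-1}<r\le2^{-j}}r^\alpha v_r,\quad j\in\Z.
\]
Each $F_j$ is finite and continuous, and $F=\sup_jF_j$. By \eqref{conv1} and \eqref{conv2},
\begin{gather}
F_j(x)\le C2^{-j\alpha}v_{B(x,2^{-j+4})},\qquad v_{B(x,R)}\le CR^{-\alpha}F(x),\label{size}\\
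F_j(x)\le C_KF(y)\qquad\text{if }d(x,y)\le K2^{-j},\label{harnack}\\
F(y)\ge F_j(x)-C2^jd(x,y)F(x)\qquad\text{if }d(x,y)\le2^{-j-1}.\label{lip}
\end{gather}
If $X=\rn$ and $0<\alpha<n$, these inequalities and the next lemma also hold for $F=\M_\alpha u$, with $v_r(x)$ replaced by $v_{B(x,r)}$. For \eqref{lip}, use the inclusion $B(x,r)\subset B(y,r+|x-y|)$.

\begin{lemma}\label{scales}
There are disjoint measurable sets $E_j$, $j\in\Z\cup\{\pm\infty\}$, which cover almost all of $X$, on which $F$ is finite, and which have the following properties.
\begin{itemize}
\item[a)] If $j\in\Z$, then $F=F_j$ on $E_j$.
\item[b)] If $x\in E_{-\infty}$, then $F(x)=\limsup_{j\to-\infty}F_j(x)=\min_XF$.
\item[c)] If $\alpha>0$, then $E_\infty=\emptyset$. If $\alpha=0$, then $F=v$ on $E_\infty$ and $F\ge v$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $v$. By \eqref{conv1}, $2^{j\alpha}F_j(x)\to v(x)$ as $j\to\infty$. Since $F$ is finite somewhere, \eqref{harnack} shows that $F_j(x)$ is bounded as $j\to-\infty$. Hence $F(x)<\infty$. If the supremum over $j$ is attained, put $x$ in $E_j$ for the first such $j$ in a fixed enumeration of $\Z$. Otherwise, either $F(x)=\limsup_{j\to-\infty}F_j(x)$ and we put $x$ in $E_{-\infty}$, or else $\alpha=0$, $F(x)=v(x)$ and we put $x$ in $E_\infty$. For $x\in E_{-\infty}$, letting $j\to-\infty$ in \eqref{lip} gives $F(y)\ge F(x)$ for all $y$.
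\end{proof}

\section{Haj\l asz--Besov and Haj\l asz--Triebel--Lizorkin spaces}\label{sec metric}
Let $s>0$. A sequence $(g_k)_{k\in\Z}$ of nonnegative measurable functions belongs to $\mathbb D^s(u)$ if, for $x,y$ outside a null set,
\[
|u(x)-u(y)|\le d(x,y)^s(g_k(x)+g_k(y))\qquad\text{when }2^{-k-1}\le d(x,y)<2^{-k}.
\]
For $0<p<\infty$ and $0<q\le\infty$, the spaces of \cite{KYZ} are defined by
\[
\|u\|_{\dot M^s_{p,q}}=\inf_{\mathbb D^s(u)}\|(g_k)\|_{L^p(X,l^q)},\qquad
\|u\|_{\dot N^s_{p,q}}=\inf_{\mathbb D^s(u)}\|(g_k)\|_{l^q(L^p(X))}.
\]
They increase with $q$. Also, $\dot M^s_{p,p}=\dot N^s_{p,p}$ and $\dot M^s_{p,\infty}\subset\dot N^s_{p,\infty}$. Note that $\mathbb D^s(u)\subset\mathbb D^s(v)$, and set
\[
\omega_j(x)=2^{js}\fint_{B(x,2^{-j})}|v-v_{B(x,2^{-j})}|\,d\mu .
\]
We need the following results from \cite[Lemma 2.2 and Theorem 2.1]{GKZ}.

\begin{lemma}[\cite{GKZ}]\label{GKZ}
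Let $0<s<1$ and $p_0=Q/(Q+s)$.
\begin{itemize}
\item[a)] If $(g_k)\in\mathbb D^s(u)$ and $g=\sup_kg_k$, then
$\omega_j(x)\le C\big(\fint_{B(x,2^{-j+1})}g^{p_0}\,d\mu\big)^{1/p_0}$.
\item[b)] If $p>p_0$ and $0<q\le\infty$, then $\|(\omega_j)\|_{l^q(L^p(X))}\le C\|u\|_{\dot N^s_{p,q}}$.
\end{itemize}
\end{lemma}

The main point of the next theorem is that, at each point, the sequence $(\tilde g_k)$ decays geometrically on both sides of a single index.

\begin{theorem}\label{gradient}
Let $s>0$, $\alpha\ge0$ and $\sigma=s+\alpha<1$. There are an integer $m\ge4$ and a constant $C$, independent of $u$, with the following property. Put
\[
h_j=\sum_{l\ge j-m}2^{(j-l)s}\omega_l,\qquad
\lambda_i=2^{i\sigma}\min\{1,2^{-i}\},\qquad
\tilde g_k=\sum_{j\in\Z}\lambda_{k-j}\,h_j\,\chi_{E_j}.
\]
\begin{itemize}
\item[a)] If $\alpha>0$, then $(C\tilde g_k)\in\mathbb D^{\sigma}(\M^*_\alpha u)$.
\item[b)] If $\alpha=0$ and $(g_k)\in\mathbb D^s(u)$, then $(g_k+C\tilde g_k)\in\mathbb D^s(\M^*_0u)$.
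\end{itemize}
\end{theorem}

\begin{proof}
Take $x,y$ outside the exceptional null sets, with $2^{-k-1}\le d(x,y)<2^{-k}$ and $F(x)>F(y)$. Then $x\notin E_{-\infty}$.

a) We have $x\in E_j$ for some $j\in\Z$. Let $B=B(x,2^{-j+4})$ and $B'=B(x,2^{-j+m})$. By \eqref{size},
\[
F(x)\le C2^{-j\alpha}\big(|v_B-v_{B'}|+v_{B'}\big)\le C_m2^{-j\sigma}\omega_{j-m}(x)+C2^{-m\alpha}F(x),
\]
where the last $C$ is independent of $m$. Fix $m$ so that $C2^{-m\alpha}\le1/2$. Then
\begin{equation}\label{key}
F(x)\le C2^{-j\sigma}\omega_{j-m}(x)\le C2^{-j\sigma}h_j(x).
\end{equation}
Using \eqref{lip} if $k>j$, and $F(y)\ge0$ if $k\le j$, we obtain
\[
F(x)-F(y)\le C\min\{1,2^{j-k}\}F(x)\le C2^{-k\sigma}\lambda_{k-j}h_j(x)\le Cd(x,y)^\sigma\tilde g_k(x).
\]

b) Let $m=4$. If $x\in E_\infty$, then $F(x)-F(y)\le v(x)-v(y)$, which is enough. Let $x\in E_j$, $j\in\Z$. If $k>j$, then \eqref{conv2} gives
\[
F(x)-F(y)\le F_j(x)-F_j(y)\le C2^{j-k}2^{-js}\omega_{j-4}(x)\le C2^{-ks}\tilde g_k(x).
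\]
If $k\le j$, then $F(x)-F(y)\le(F_j(x)-v(x))+(v(x)-v(y))$. The second term is at most $d(x,y)^s(g_k(x)+g_k(y))$. For the first one, \eqref{conv1} and telescoping at the Lebesgue point $x$ give
\[
F_j(x)-v(x)\le C\sum_{l\ge j-4}2^{-ls}\omega_l(x)=C2^{-js}h_j(x)=C2^{-ks}\tilde g_k(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm TL}
Let $s>0$, $s+\alpha<1$, $Q/(Q+s)<p<\infty$ and $0<q\le\infty$.
\begin{itemize}
\item[a)] If $\alpha>0$, then $\|\M^*_\alpha u\|_{\dot M^{s+\alpha}_{p,q}}\le C\|u\|_{\dot M^s_{p,\infty}}$.
\item[b)] If $\alpha=0$, then $\|\M^*_0u\|_{\dot M^{s}_{p,q}}\le C\|u\|_{\dot M^s_{p,q}}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(g_k)\in\mathbb D^s(u)$ and $g=\sup_kg_k$. The sets $E_j$ are disjoint and $(\lambda_i)\in l^q$. Hence Lemma \ref{GKZ}.a) gives, at every point,
\[
\|(\tilde g_k)\|_{l^q}\le C\sup_jh_j\le C\sup_j\omega_j\le C(\M g^{p_0})^{1/p_0}.
\]
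Since $p>p_0$, the $L^p$ norm of the right-hand side is at most $C\|g\|_{L^p}$. Both claims follow from Theorem \ref{gradient}.
\end{proof}

Part a) of the next theorem is due to \cite{HT} when $q<\infty$.

\begin{theorem}\label{thm Besov}
Let $s>0$, $\alpha\ge0$ and $s+\alpha<1$.
\begin{itemize}
\item[a)] If $Q/(Q+s)<p<\infty$ and $0<q\le\infty$, then $\|\M^*_\alpha u\|_{\dot N^{s+\alpha}_{p,q}}\le C\|u\|_{\dot N^s_{p,q}}$.
\item[b)] If $p=Q/(Q+s)$, then $\|\M^*_\alpha u\|_{\dot N^{s+\alpha}_{p,\infty}}\le C\|u\|_{\dot M^s_{p,\infty}}$.
\end{itemize}
\end{theorem}

\begin{proof}
With $\bar p=\min\{1,p\}$, we have
\[
\|\tilde g_k\|_{L^p}^p\le\sum_j\lambda_{k-j}^p\|h_j\|_{L^p}^p,\qquad
\|h_j\|_{L^p}^{\bar p}\le\sum_{l\ge j-m}2^{(j-l)s\bar p}\|\omega_l\|_{L^p}^{\bar p}.
\]
Thus $\|(\tilde g_k)\|_{l^q(L^p)}\le C\|(\omega_j)\|_{l^q(L^p)}$, and a) follows from Lemma \ref{GKZ}.b) and Theorem \ref{gradient}. If $p=p_0$, then Lemma \ref{GKZ}.a), Fubini's theorem and doubling give $\|\omega_j\|_{L^p}\le C\|\sup_kg_k\|_{L^p}$ for all $j$. This proves b).
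\end{proof}

To state the converse, we write $\kappa(\dot M^s_{p,q})=p$ and $\kappa(\dot N^s_{p,q})=q$.

\begin{theorem}\label{thm class}
Assume that $\mu(B(x,r))\approx r^Q$ for all $x\in X$ and $r>0$. Let $s,\alpha>0$, $\sigma=s+\alpha<1$, $0<p<\infty$ and $0<q_1,q_2\le\infty$. Let $A_1$ be $\dot M^s_{p,q_1}$ or $\dot N^s_{p,q_1}$, and let $A_2$ be $\dot M^\sigma_{p,q_2}$ or $\dot N^\sigma_{p,q_2}$. Then $\M^*_\alpha\colon A_1\to A_2$ is bounded if and only if one of the following holds:
\begin{itemize}
\item[a)] $p>Q/(Q+s)$ and $\kappa(A_1)\le\kappa(A_2)$;
\item[b)] $p=Q/(Q+s)$, $\kappa(A_1)\le p$ and $\kappa(A_2)=\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
If $\kappa(A_1)\le p$, then $A_1\subset\dot M^s_{p,\infty}$. If $q_2\ge p$, then $\dot M^\sigma_{p,p}\subset\dot N^\sigma_{p,q_2}$. Hence sufficiency follows from Theorems \ref{thm TL} and \ref{thm Besov}.

For necessity, let $\rho_i=2^{-i}$ and
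\[
u=\sum_{i=1}^Nu_i,\qquad u_i(x)=\rho_i^{s-Q/p}\max\{0,1-d(x,z_i)/\rho_i\},
\]
where the points $z_i$ are far apart. The functions
\[
g_k=C\sum_i2^{(k-i)s}\min\{1,2^{i-k}\}\rho_i^{-Q/p}\chi_{B(z_i,\rho_i)}
\]
form an element of $\mathbb D^s(u)$. Therefore $\|u\|_{A_1}\le CN^{1/\kappa(A_1)}$.

Put $a_i=\rho_i^{s+Q-Q/p}$. Since $\alpha<Q$, we have $\M_\alpha u_i(x)\approx a_i(\rho_i+d(x,z_i))^{\alpha-Q}$. Given $L$, we may thus place the points $z_i$ so far apart that the balls $B(z_i,L)$ are disjoint and
\[
F(x)\approx a_i\,d(x,z_i)^{\alpha-Q}\qquad\text{for }\rho_i\le d(x,z_i)<L,
\]
with constants independent of $N$ and $L$. If $N=1$, we can take $L=\infty$.

Fix a large constant $K$. For $R=2^{-l}$ with $\rho_i\le R\le L/K^3$, the annuli
\[
S=B(z_i,KR)\setminus B(z_i,R),\qquad S'=B(z_i,K^3R)\setminus B(z_i,K^2R)
\]
have measure comparable to $R^Q$. For $x\in S$ and $y\in S'$ we have $R\le d(x,y)\le2K^3R$ and $F(x)-F(y)\ge C^{-1}a_iR^{\alpha-Q}$. Hence, for a fixed integer $l_0$, every $(f_k)\in\mathbb D^\sigma(F)$ satisfies
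\begin{equation}\label{lower}
\int_{S\cup S'}\max_{l-l_0\le k\le l}f_k^p\,d\mu\ge C^{-1}(\rho_i/R)^{(Q+s)p-Q}.
\end{equation}

Taking $R=\rho_i$ for each $i$ gives $\|F\|_{A_2}\ge C^{-1}N^{1/\kappa(A_2)}$. So $\kappa(A_1)\le\kappa(A_2)$ is necessary. If $p<Q/(Q+s)$, take $N=1$ and let $R\to\infty$ in \eqref{lower}. This shows that $F\notin\dot N^\sigma_{p,\infty}$, and so $F\notin A_2$.

Finally, let $p=Q/(Q+s)$. For $N=1$, infinitely many disjoint annuli, with disjoint ranges of $k$, each contribute at least $C^{-1}$ in \eqref{lower}. Hence $F\in A_2$ forces $\kappa(A_2)=\infty$. For general $N$, take $R=1$ and sum over $i$. This gives $\|F\|_{A_2}\ge C^{-1}N^{1/p}$, so that $\kappa(A_1)\le p$.
\end{proof}

\begin{remark}
The example with $N=1$ also works for $\alpha=0$. Thus the condition $p>Q/(Q+s)$ in Theorem \ref{thm TL}.b) is necessary as well.
\end{remark}

\section{Besov and Triebel--Lizorkin spaces of higher smoothness}\label{sec eucl}
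From now on $X=\rn$, $1<p<\infty$, $0<\alpha<n$, $s>0$ and $\sigma=s+\alpha$. We assume that the functions $\ph_i$ are of class $C^2$, with $|D^2\ph_i|\le c_0r^{-2}$. The letter $T$ denotes either $\M^*_\alpha$ or $\M_\alpha$, and $F=Tu$. We may assume that $u\ne0$, so that $F>0$ everywhere.

Let $\psi$ be an even Schwartz function such that $\hat\psi$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_k\hat\psi(2^{-k}\xi)=1$ for $\xi\ne0$. Put $\psi_k=2^{kn}\psi(2^k\cdot)$. As usual \cite{Tr},
\[
\|f\|_{\dot F^s_{p,q}}=\|(2^{ks}\psi_k*f)\|_{L^p(l^q)},\qquad
\|f\|_{\dot B^s_{p,q}}=\|(2^{ks}\psi_k*f)\|_{l^q(L^p)}.
\]
We write
\[
\Delta^2_hf(x)=f(x+h)+f(x-h)-2f(x),\qquad d_kf(x)=\fint_{|h|<2^{-k}}|\Delta_h^2f(x)|\,dh .
\]
Let $0<s<2$, and let the averages of $|f|$ over $B(0,R)$ be bounded as $R\to\infty$. Since $\psi_k*f=\frac12\int\psi_k(h)\Delta^2_hf\,dh$, we have $|\psi_k*f|\le C\sum_{i\ge0}4^{-i}d_{k-i}f$. So, for all $0<q\le\infty$,
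\begin{equation}\label{diff}
\|f\|_{\dot F^s_{p,q}}\le C\|(2^{ks}d_kf)\|_{L^p(l^q)},\qquad
\|f\|_{\dot B^s_{p,q}}\le C\Big\|\Big(2^{ks}\sup_{|h|\le2^{-k}}\|\Delta^2_hf\|_{L^p}\Big)\Big\|_{l^q}.
\end{equation}

Suppose now that these averages tend to zero, as they do for $f=u$, and that $f\in\dot B^s_{p,\infty}$. Then $\Delta_h^2f=\sum_k\Delta^2_h(\psi_k*f)$ in $L^p$, because the two sides differ by a polynomial whose absolute value has averages tending to zero. If $2^k|h|\le1$, the $k$th term is at most $C(2^k|h|)^2\M(\psi_k*f)$ in absolute value. Summation gives the standard estimates
\begin{gather}
\Big\|\Big(2^{ks}\sup_{|h|\le2^{-k}}\|\Delta^2_hf\|_{L^p}\Big)\Big\|_{l^q}\le C\|f\|_{\dot B^s_{p,q}},\label{diffB}\\
|\Delta^2_hf(x)|\le|h|^s\big(g(x-h)+g(x)+g(x+h)\big)\quad\text{for a.e. }x,\label{diffF}
\end{gather}
where $g=C\M(\sup_k2^{ks}|\psi_k*f|)$ satisfies $\|g\|_{L^p}\le C\|f\|_{\dot F^s_{p,\infty}}$. If $s<n/p$, then similarly $f=\sum_k\psi_k*f$. Bernstein's inequality for $2^kR\le1$ and H\"older's inequality for $2^kR>1$ then give
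\begin{equation}\label{decay}
\fint_{B(x,R)}|f|\le CR^{s-n/p}\|f\|_{\dot B^s_{p,\infty}}.
\end{equation}

We also need the well-known $A_1$ property
\begin{equation}\label{A1}
\fint_{B(x,R)}F\le CF(x).
\end{equation}
Indeed, for $y\in B(x,R)$, radii $r\ge R$ contribute at most $CF(x)$ to $\M_\alpha u(y)$. Smaller radii contribute at most $C\int_{B(x,2R)}|u(z)||y-z|^{\alpha-n}\,dz$, and the mean of this over $y$ is at most $CF(x)$. In particular, \eqref{diff} applies to $F$.

The first lemma turns lower bounds for second differences into two-sided bounds. It is the source of the threshold $1+1/p$.

\begin{lemma}\label{onesided}
Let $1\le t<\infty$ and $0<\tau<1+1/t$. There are a constant $C$ and a power of two $N\ge2$ with the following property. If $V\in L^t_{\rm loc}(\rn)$ and $\|V\|_{L^t(B(0,R))}=o(R^\tau)$ as $R\to\infty$, then
\[
\|\Delta^2_hV\|_{L^t}\le C\sum_{i\ge0}N^{-i\tau}\big\|(\Delta^2_{N^ih}V)_-\big\|_{L^t}\qquad\text{for all }h\in\rn.
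\]
\end{lemma}

\begin{proof}
Let $f=\Delta^2_hV$ and $B_R=B(0,R)$. Since $\Delta^2_{Nh}V(x)=\sum_{|l|<N}(N-|l|)f(x+lh)$, we have
\[
\sum_{|l|<N}(N-|l|)|f(x+lh)|=\Delta^2_{Nh}V(x)+2\sum_{|l|<N}(N-|l|)f_-(x+lh).
\]
The $t$th power of the left-hand side is at least $\sum_l(N-|l|)^t|f(x+lh)|^t$. Moreover, $\sum_l(N-|l|)^t\ge N^{t+1}/(t+1)\ge2^{-t}N^{t+1}$. Taking $L^t$ norms over $B_{R+N|h|}$, we get
\[
\tfrac12N^{1+1/t}\|\Delta^2_hV\|_{L^t(B_R)}\le\|\Delta^2_{Nh}V\|_{L^t(B_{R+N|h|})}+2N^2\|(\Delta^2_hV)_-\|_{L^t}.
\]
Choose $N$ so that $2N^{-1-1/t}\le N^{-\tau}$, and iterate. After $i$ steps the remainder is at most $4N^{-i\tau}\|V\|_{L^t(B_{R+3N^i|h|})}$, which tends to zero if $h\neq0$. Finally, let $R\to\infty$.
\end{proof}

The second lemma is needed only for $T=\M_\alpha$. Its proof is the classical argument for spherical maximal functions; compare \cite[Section 3.1]{BRS}. We write $A_rf(x)=f_{B(x,r)}$ and
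\[
\gamma(t)=\min\Big\{n-\frac nt,\ 1+\frac{n-2}t\Big\}.
\]

\begin{lemma}\label{balls}
Let $1<t<\infty$ and $k\ge0$. Let $f\in L^t$ have spectrum in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$ if $k\ge1$, and in $\{|\xi|\le2\}$ if $k=0$. Then
\[
\Big\|\sup_{1/2\le r\le1}|A_rf|\Big\|_{L^t}\le C2^{-k\gamma(t)}\|f\|_{L^t}.
\]
\end{lemma}

\begin{proof}
The supremum is at most $2^nA_1|f|$, which settles $k=0$. For $k\ge1$, let $\phi_k=\psi_{k-1}+\psi_k+\psi_{k+1}$ and $Sf=\sup_r|A_r(\phi_k*f)|$. The norm of $S$ on $L^1$ is at most $C$. Its norm on $L^\infty$ is at most $C2^{-k}$, since $\int\phi_k=0$ implies $\|\chi_{B(0,r)}*\phi_k\|_{L^1}\le C2^{-k}$.

For $|\xi|\approx2^k$, the multiplier of $A_r$ is $O(2^{-k(n+1)/2})$ and its $r$-derivative is $O(2^{-k(n-1)/2})$. The inequality $\sup|a|^2\le|a(1)|^2+2\int_{1/2}^1|a||a'|\,dr$ and Plancherel's theorem show that the norm of $S$ on $L^2$ is at most $C2^{-kn/2}$. The claim follows by interpolation.
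\end{proof}

For the rest of this section we assume that
\begin{equation}\label{range}
\sigma<1+1/p,\qquad\text{and, if }T=\M_\alpha,\text{ that }\sigma<1\text{ or }\alpha<\gamma(p).
\end{equation}
If $n\ge3$ and $p\ge(n+1)/(n-1)$, then $\gamma(p)\ge1+1/p$, so the second condition follows from the first. By continuity, we can fix $s_0\in(0,s)$, $t_0\in(1,p)$ and $\tau$ with
\[
\sigma p/t_0<\tau<1+1/p
\]
such that, if $T=\M_\alpha$, either $\tau\le1$ or $\tau<s_0+\min\{\gamma(t_0),\gamma(p)\}$.

Let $P$ be a dyadic cube with center $x_P$ and side length $\ell_P=2^{-j}$. Put $E_P=P\cap E_j$, and call $P$ \emph{active} if $E_P\ne\emptyset$. With $B_P=B(x_P,20\sqrt n\,\ell_P)$ and $t\in\{t_0,p\}$, define
\[
b_P=\bigg(\int_{|h|<K\ell_P}\Big(\frac{\ell_P}{|h|}\Big)^{s_0t}\fint_{B_P}|\Delta_h^2u|^t\,dx\,\frac{dh}{|h|^n}\bigg)^{1/t}.
\]

\begin{lemma}\label{local}
If the constant $K\ge40\sqrt n$ is large enough, then, for every active cube $P$ and every $h\in\rn$,
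\begin{gather}
\sup_{E_P}F\le C\ell_P^\alpha b_P,\label{loc1}\\
\int_{E_P}(\Delta_h^2F)_-^t\le C|P|\,(\ell_P^\alpha b_P)^t\min\{1,|h|/\ell_P\}^{\tau t}.\label{loc2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, we may assume that $\ell_P=1$. Let $a=(\fint_{B_P}|u|^t)^{1/t}$ and $x\in E_P$. Then $F(x)=F_0(x)\le Ca$. For $y\in B_P$, averaging the inequality $2|u(y)|\le|u(y+h)|+|u(y-h)|+|\Delta^2_hu(y)|$ and using $B(y,K)\subset B(x,2K)$ gives
\[
|u(y)|\le CK^{-\alpha}F(x)+\fint_{|h|<K}|\Delta_h^2u(y)|\,dh .
\]
Hence $a\le CK^{-\alpha}F(x)+C_Kb_P$, with $C$ independent of $K$. For large $K$ we can absorb the term $F(x)$. Thus $F(x)\le Ca\le Cb_P$, which proves \eqref{loc1}.

Since $(\Delta_h^2F)_-\le2F$, it suffices to prove \eqref{loc2} for $|h|\le1/2$. If $\tau\le1$, it follows from \eqref{lip} and \eqref{loc1}. In general, $F\ge F_0$ with equality on $E_P$, so that
\begin{equation}\label{semi}
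(\Delta_h^2F)_-\le(\Delta_h^2F_0)_-\le\sup_{1/2<r\le1}|\Delta_h^2v_r|\qquad\text{on }E_P.
\end{equation}
If $T=\M^*_\alpha$, the right-hand side is at most $C|h|^2a$ by the bound on $D^2\ph_i$, and we are done.

Let $T=\M_\alpha$ and $\tau<s_0+\gamma(t)$. Take $\zeta\in C_c^\infty(B_P)$ with $\zeta=1$ on $\frac12B_P$. The norm of the inhomogeneous Besov space $B^{s_0}_{t,t}(B_P)$ is equivalent to
\[
\|u\|_{L^t(B_P)}+\bigg(\iint_{x\pm h\in B_P}|\Delta_h^2u(x)|^t|h|^{-s_0t-n}\,dx\,dh\bigg)^{1/t},
\]
see \cite[Section 3.4.2]{Tr}. Therefore $\|\zeta u\|_{B^{s_0}_{t,t}(\rn)}\le Cb_P$. By \cite{BM,O}, the map $f\mapsto|f|$ is bounded on real $B^{s_0}_{t,t}(\rn)$, because $0<s_0<1+1/t$. So the inhomogeneous Littlewood--Paley pieces $w_k$, $k\ge0$, of $w=|\zeta u|$ satisfy $\|w_k\|_{L^t}\le C2^{-ks_0}b_P$. In \eqref{semi} we may replace $v_r$ by $A_rw$. By Lemma \ref{balls}, the $L^t(E_P)$ norm of the right-hand side is then at most
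\[
C\sum_{k\ge0}2^{-k\gamma(t)}\|\Delta_h^2w_k\|_{L^t}\le Cb_P\sum_{k\ge0}2^{-k(\gamma(t)+s_0)}(2^k|h|)^\tau\le C|h|^\tau b_P.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm B}
Assume \eqref{range} and let $0<q\le\infty$. Then
\[
\|Tu\|_{\dot B^{s+\alpha}_{p,q}}\le C\|u\|_{\dot B^s_{p,q}}.
\]
\end{theorem}

\begin{proof}
We use Lemma \ref{local} with $t=p$. Let $\beta_j^p=2^{jsp}\sum_{\ell_P=2^{-j}}|P|b_P^p$. The balls $B_P$ of one generation have bounded overlap, so
\[
\beta_j^p\le C\sum_{2^{-k}\le2K2^{-j}}2^{(j-k)(s-s_0)p}\Big(2^{ks}\sup_{|h|\le2^{-k}}\|\Delta_h^2u\|_{L^p}\Big)^p.
\]
By \eqref{diffB}, $\|(\beta_j)\|_{l^q}\le C\|u\|_{\dot B^s_{p,q}}$, which we may assume to be finite.

We first show that
\begin{equation}\label{growth}
\|F\|_{L^p(B(0,R))}=O(R^\sigma)\qquad\text{as }R\to\infty.
\end{equation}
By \eqref{loc1}, $\int_{E_j}F^p\le C2^{-j\sigma p}\beta_j^p$. Hence the sets $E_j$ with $2^{-j}\le R$ contribute $O(R^\sigma)$. On almost all of the rest of $B(0,R)$, we have $F\le\sup_{2^{-j}>R}F_j$ by Lemma \ref{scales}. This supremum is $O(1)$ by \eqref{harnack}, which is enough if $\sigma\ge n/p$. If $\sigma<n/p$, it is $O(R^{\sigma-n/p})$ by \eqref{decay}. This proves \eqref{growth}.

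Let $e_k=2^{k\sigma}\sup_{|h|\le2^{-k}}\|(\Delta_h^2F)_-\|_{L^p}$. On $E_{-\infty}$ we have $\Delta_h^2F\ge0$, since $F$ attains its minimum there. Summing \eqref{loc2} over the active cubes gives
\[
e_k^p\le C\sum_j\big(2^{(k-j)\sigma}\min\{1,2^{j-k}\}^\tau\big)^p\beta_j^p .
\]
Since $0<\sigma<\tau$, it follows that $\|(e_k)\|_{l^q}\le C\|(\beta_j)\|_{l^q}$. By \eqref{growth} and Lemma \ref{onesided},
\[
2^{k\sigma}\sup_{|h|\le2^{-k}}\|\Delta_h^2F\|_{L^p}\le C\sum_{i\ge0}N^{-i(\tau-\sigma)}e_{k-i\log_2N}.
\]
The claim now follows from \eqref{diff}.
\end{proof}

For Triebel--Lizorkin spaces we apply Lemma \ref{onesided} to a convex power of $F$. The last step is a pointwise interpolation in the manner of Hedberg \cite{He}.

\begin{theorem}\label{thm F}
Assume \eqref{range} and let $0<q\le\infty$. Then
\[
\|Tu\|_{\dot F^{s+\alpha}_{p,q}}\le C\|u\|_{\dot F^s_{p,\infty}}.
\]
\end{theorem}

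\begin{proof}
Let $u\in\dot F^s_{p,\infty}$. We use Lemma \ref{local} with $t=t_0$, and put $\theta=p/t>1$. Let $g$ be as in \eqref{diffF} for $f=u$, and let $G=(\M g^t)^{1/t}$. Then $\|G\|_{L^p}\le C\|u\|_{\dot F^s_{p,\infty}}$ and $b_P\le C\ell_P^s\inf_PG$. By \eqref{loc1}, every active cube satisfies
\[
H_P:=\ell_P^{-\sigma}\sup_{E_P}F\le C\inf_PG.
\]
If $P\subset P'$ are both active, then $\sup_{E_{P'}}F\le C\sup_{E_P}F$ by \eqref{harnack}. In other words, $H_{P'}\le C(\ell_P/\ell_{P'})^\sigma H_P$. So every finite sum of the numbers $H_P^{p-t}$ over active cubes containing $x$ is at most a constant times the term of the smallest cube. Hence
\[
\sum_{P\text{ active}}H_P^{p-t}\chi_P\le CG^{p-t}.
\]
Write $d\nu(h)=|h|^{-\sigma p-n}\,dh$. Since $\tau t>\sigma p$, we have $\int\min\{1,|h|/\ell_P\}^{\tau t}\,d\nu=C\ell_P^{-\sigma p}$. Thus \eqref{loc2} gives
\begin{equation}\label{J}
J:=\iint F^{p-t}(\Delta_h^2F)_-^t\,dx\,d\nu(h)\le C\sum_{P\text{ active}}H_P^{p-t}\int_PG^t\le C\int G^p .
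\end{equation}

Let $V=F^\theta$. By convexity,
\begin{equation}\label{convex}
\Delta_h^2V\ge\theta F^{\theta-1}\Delta_h^2F .
\end{equation}
As $(\theta-1)t=p-t$, it follows that $\iint(\Delta_h^2V)_-^t\,dx\,d\nu\le\theta^tJ$. Since $u\in\dot B^s_{p,\infty}$, \eqref{growth} holds, and so $\|V\|_{L^t(B(0,R))}=O(R^{\sigma\theta})=o(R^\tau)$. Lemma \ref{onesided}, Minkowski's inequality and the substitution $h\mapsto N^{-i}h$ yield
\[
\Big(\iint|\Delta_h^2V|^t\,dx\,d\nu\Big)^{1/t}\le C\sum_{i\ge0}N^{-i(\tau-\sigma\theta)}J^{1/t}\le CJ^{1/t}.
\]
By \eqref{convex}, this controls the positive part of $\Delta_h^2F$ as well. Precisely, the function $W\ge0$ defined by
\[
W(x)^p=F(x)^{p-t}\int|\Delta_h^2F(x)|^t\,d\nu(h)
\]
satisfies $\int W^p\le CJ$.

By H\"older's inequality, $(d_kF)^t\le C2^{-k\sigma p}W^pF^{t-p}$. By \eqref{A1}, also $d_kF\le CF$. At a point where $0<W<\infty$ and $F<\infty$, these two estimates give
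\[
2^{k\sigma}d_kF\le CW\min\{z_k,z_k^{1-\theta}\},\qquad z_k=2^{k\sigma}F/W.
\]
The sequence $(z_k)$ is geometric and $\theta>1$. Therefore $\|(2^{k\sigma}d_kF)\|_{l^q}\le CW$, and this is trivial where $W=0$. The claim follows from \eqref{diff} and \eqref{J}.
\end{proof}

\section{Sharpness in the Euclidean case}
We keep the notation of Section \ref{sec eucl}, but no longer assume \eqref{range}. We fix $\eta\in C_c^\infty(B(0,1))$ with $\eta\ge0$ and $\int\eta=1$, and write $x=(x_1,x')$. Below, $\mathbf e$ is the first coordinate vector. The first example works for every admissible choice of coverings and partitions of unity.

\begin{theorem}\label{thm corner}
Let $T$ be $\M^*_\alpha$ or $\M_\alpha$, and let $\sigma\ge1+1/p$ and $0<q\le\infty$. Then $T$ is not bounded from $\dot F^s_{p,q}$ to $\dot F^\sigma_{p,\infty}$, nor from $\dot B^s_{p,q}$ to $\dot B^\sigma_{p,q}$.
\end{theorem}

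\begin{proof}
We first produce a maximal function with a corner. Let $\Omega=(2,R)\times(-1,1)^{n-1}$, where $R$ is large, and let $L$ be much larger than $R$. For $c\ge0$, put $u^c=\eta+cL^{n-\alpha}\eta(\cdot-L\mathbf e)$. On $\Omega$, write $Tu^c=\max\{f,f_c\}$, where $f$ is the supremum over radii $r\le L/20$ and $f_c$ is the supremum over the other radii. Then $f$ does not depend on $c$, and
\[
f(x)\approx|x|^{\alpha-n},\qquad C^{-1}c\le f_c(x)\le C(c+L^{\alpha-n}),
\]
with constants independent of $R$ and $L$. Radii $r<1/10$ contribute nothing on $\Omega$. For $c$ in a bounded set, the functions $r^\alpha(u^c)_r$ with $r\ge1/10$ have uniformly bounded first and second derivatives. Hence $f$ and $f_c$ are Lipschitz and semiconvex in $x$. In particular, they have one-sided derivatives in the variable $x_1$, and $\partial_1^-\le\partial_1^+$.

The function $c\mapsto f_c(x)$ is convex. By the bounds above, its slopes are comparable to $1$ once $c$ exceeds a constant multiple of $L^{\alpha-n}$. So, for large $L$, the equation $f_c(x)=f(x)$ has a unique solution $c=c(x)\approx|x|^{\alpha-n}$. The function $c(\cdot)$ is Lipschitz, and $|f_c(x)-f(x)|\approx|c-c(x)|$ for $c$ in its range.

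If $R$ is large, there is a fixed interval $I$ all of whose values are taken by $c(\cdot)$ on each segment $(2,R)\times\{x'\}$. On one segment, consider the points where $\partial_1c$ does not exist or $|\partial_1c|<|I|/(2R)$. The values taken at these points form a set of measure at most $|I|/2$. By Fubini's theorem, there is $c\in I$ such that, for a set of $x'$ of at least half the full measure, the segment contains a point with $c(x)=c$ and $|\partial_1c(x)|\ge|I|/(2R)$. At this point $f=f_c$ and $|\partial_1^+f-\partial_1^+f_c|\ge\eps$, where $\eps>0$ depends only on $n$, $\alpha$ and $c_0$. Thus $F=Tu^c$ satisfies there
\[
\partial_1^+F-\partial_1^-F=\max\{\partial_1^+f,\partial_1^+f_c\}-\min\{\partial_1^-f,\partial_1^-f_c\}\ge\eps.
\]
For small $\delta$, we have $\Delta^2_{\delta\mathbf e}F\ge\eps\delta/3$ on the part of the segment within distance $\delta/2$ of this point. By Fatou's lemma, for all small $\delta$ there is a set $S_\delta\subset\Omega$ with
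\begin{equation}\label{corner}
|S_\delta|=\delta/4\qquad\text{and}\qquad\Delta^2_{\delta\mathbf e}F\ge\eps\delta/3\quad\text{on }S_\delta.
\end{equation}

The function $u^c$ belongs to all the source spaces. Let $\sigma_0=1+1/p$. Suppose that $F\in\dot F^\sigma_{p,\infty}$, or that $\sigma>\sigma_0$ and $F\in\dot B^\sigma_{p,\infty}$. Then $\tilde F=\sum_{k\ge0}\psi_k*F$ belongs to $L^p\cap\dot F^{\sigma_0}_{p,\infty}$. Also, $F-\tilde F$ has bounded second derivatives, because $F$ is bounded. By \eqref{diffF} and the absolute continuity of $\int g^p$, we get $\int_{S_\delta}|\Delta^2_{\delta\mathbf e}F|^p=o(\delta^{p+1})$. This contradicts \eqref{corner}. If $\sigma=\sigma_0$ and $q<\infty$, then \eqref{diffB} and \eqref{corner} show that $F\notin\dot B^{\sigma}_{p,q}$.

The Besov case $\sigma=\sigma_0$, $q=\infty$ remains. Let
\[
u=\sum_{i=1}^Nu_i,\qquad u_i=2^{-i(s-n/p)}u^{c_i}(2^i(\cdot-z_i)),
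\]
where $c_i\in I$ is chosen as above for the translated and rescaled operator. Since $2^{ks}\|\psi_k*u_i\|_{L^p}\le C2^{(k-i)s}\min\{1,4^{i-k}\}$, we have $\|u\|_{\dot B^s_{p,\infty}}\le C$. If the points $z_i$ are far enough apart, then $Tu=Tu_i$ near $z_i+2^{-i}\Omega$. By \eqref{corner} and scaling, $\|\Delta^2_{\delta\mathbf e}Tu\|^p_{L^p}\ge C^{-1}N\delta^{p+1}$ for small $\delta$. Hence $\|Tu\|_{\dot B^\sigma_{p,\infty}}\ge C^{-1}N^{1/p}$ by \eqref{diffB}, and $N$ is arbitrary.
\end{proof}

The second example shows that, for $\M_\alpha$, some condition on $\alpha$ is needed in \eqref{range}. We write $p'=p/(p-1)$.

\begin{theorem}\label{thm comb}
Let $n\ge2$, $\alpha>1+(n-1)/p'$, $\sigma<2$ and $0<q\le\infty$. Then $\M_\alpha$ is not bounded from $\dot B^s_{p,q}$ or $\dot F^s_{p,q}$ to $\dot B^\sigma_{p,\infty}$. If $p<n/(n-1)$, there are such $\alpha$ and $s$ with $\sigma<1+1/p$.
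\end{theorem}

\begin{proof}
Let $\beta=n-\alpha$, $L=6n$, $\eps=\beta/(16L)$ and $\delta=1/N$, where $N$ is a large integer. Let $\nu$ be the measure with mass $\delta$ at each point $i\delta\mathbf e$ and mass $\eps\delta$ at each point $(2L+i\delta)\mathbf e$, $0\le i\le N$. We compute
\[
\Phi(x)=\sup_{r>0}r^{-\beta}\nu(\overline B(x,r))
\]
in the cylinder $U=\{L+\frac18<x_1<L+\frac38,\ |x'|<1\}$. Put $\xi=2(x_1-L)/\delta$, and assume that the fractional part of $\xi$ lies in $[\frac18,\frac78]$.

A ball centered at $x$ meets the first coordinate axis in an interval $[-y,2x_1+y]$. Let $m(y)$ be the mass of this interval, and let $k(y)=((x_1+y)^2+|x'|^2)^{-\beta/2}$. Then $\Phi(x)=\sup_yk(y)m(y)$. Since $m$ vanishes for $y<-1$ and is constant for $y\ge1$, we may assume that $|y|\le1$. In this range,
\[
1\le m(0)\le3,\qquad 8\eps=\frac\beta{2L}\le-(\log k)'(y)\le\frac13 .
\]
If $y<0$, then $m(y)\le m(0)-|y|\le m(0)e^{-|y|/3}$. If $y>0$, the assumption on $\xi$ shows that at most $8y/\delta$ new points are included, so $m(y)\le m(0)+8\eps y\le m(0)e^{8\eps y}$. Thus $y=0$ is optimal, and
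\[
\Phi(x)=|x|^{-\beta}\big(1+\delta+\eps\delta(1+\lfloor\xi\rfloor)\big).
\]

Let $h=\delta\mathbf e/4$. Translation by $h$ changes $\xi$ by $1/2$. If $x\pm h\in U$ and the fractional part of $\xi$ lies in $[\frac18,\frac38]$, the formula applies at $x$ and at $x\pm h$. It gives
\[
\Delta_h^2\Phi(x)=-\eps\delta|x-h|^{-\beta}+O(\delta^2).
\]
So $|\Delta^2_h\Phi|\ge C^{-1}\delta$ on a set whose measure is bounded below independently of $N$.

Now let $u=\nu*(\rho^{-n}\eta(\cdot/\rho))$, where $\rho=\eps'\delta$ and $\eps'$ is a small constant. The integral $\int_{B(x,r)}u$ lies between $\nu(\overline B(x,r-\rho))$ and $\nu(\overline B(x,r+\rho))$. Hence $|B(0,1)|\M_\alpha u=\Phi+O(\rho)$ in $U$. If $\eps'$ is small enough, then $\|\Delta^2_h\M_\alpha u\|_{L^p}\ge C^{-1}\delta$, and \eqref{diffB} gives
\[
\|\M_\alpha u\|_{\dot B^\sigma_{p,\infty}}\ge C^{-1}\delta^{1-\sigma}.
\]
On the other hand, $\|u\|_{L^p}+\delta^2\|D^2u\|_{L^p}\le C\delta^{-(n-1)/p'}$. Thus $\|u\|_{\dot B^s_{p,q}}\le C\delta^{-s-(n-1)/p'}$ for every $q>0$. The same bound holds in $\dot F^s_{p,q}$, which contains $\dot B^s_{p,\min\{p,q\}}$. The ratio of the norms is at least $C^{-1}\delta^{1+(n-1)/p'-\alpha}$, and this tends to infinity with $N$.

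Finally, $1+(n-1)/p'<1+1/p$ exactly when $p<n/(n-1)$.
\end{proof}

\begin{remark}\label{rem open}
For $1<p<\infty$, Theorems \ref{thm B}, \ref{thm F} and \ref{thm corner} settle \eqref{eucl} completely for $\M^*_\alpha$. They do the same for $\M_\alpha$ when $n\ge3$ and $p\ge(n+1)/(n-1)$. For $\M_\alpha$ with $1\le s+\alpha<1+1/p$, we leave open the case $\alpha\ge\gamma(p)$, except where Theorem \ref{thm comb} applies. For $n\ge3$, the undecided range is
\[
\frac n{p'}\le\alpha\le\frac n{p'}+\frac1p .
\]
We have not treated $s+\alpha\ge1$ when $p\le1$.
\end{remark}

\begin{thebibliography}{HKNT}

\bibitem[BRS]{BRS} D. Beltran, J. P. Ramos and O. Saari, \emph{Regularity of fractional maximal functions through Fourier multipliers}, J. Funct. Anal. 276 (2019), 1875--1892.

\bibitem[BM]{BM} G. Bourdaud and Y. Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. 97 (1991), 351--360.

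\bibitem[GKZ]{GKZ} A. Gogatishvili, P. Koskela and Y. Zhou, \emph{Characterizations of Besov and Triebel--Lizorkin spaces on metric measure spaces}, Forum Math. 25 (2013), 787--819. Numbering as in arXiv:1106.2561.

\bibitem[He]{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem[HKNT]{HKNT} T. Heikkinen, J. Kinnunen, J. Nuutinen and H. Tuominen, \emph{Mapping properties of the discrete fractional maximal operator in metric measure spaces}, Kyoto J. Math. 53 (2013), 693--712.

\bibitem[HT]{HT} T. Heikkinen and H. Tuominen, \emph{Smoothing properties of the discrete fractional maximal operator on Besov and Triebel--Lizorkin spaces}, Publ. Mat. 58 (2014), 379--399.

\bibitem[K]{K} J. Kinnunen, \emph{The Hardy--Littlewood maximal function of a Sobolev function}, Israel J. Math. 100 (1997), 117--124.

\bibitem[KL]{KL} J. Kinnunen and V. Latvala, \emph{Lebesgue points for Sobolev functions on metric spaces}, Rev. Mat. Iberoamericana 18 (2002), 685--700.

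\bibitem[KS]{KS} J. Kinnunen and E. Saksman, \emph{Regularity of the fractional maximal function}, Bull. London Math. Soc. 35 (2003), 529--535.

\bibitem[Ko]{Ko} S. Korry, \emph{Boundedness of Hardy--Littlewood maximal operator in the framework of Lizorkin--Triebel spaces}, Rev. Mat. Complut. 15 (2002), 401--416.

\bibitem[KYZ]{KYZ} P. Koskela, D. Yang and Y. Zhou, \emph{Pointwise characterizations of Besov and Triebel--Lizorkin spaces and quasiconformal mappings}, Adv. Math. 226 (2011), 3579--3621.

\bibitem[O]{O} P. Oswald, \emph{On the boundedness of the mapping $f\to|f|$ in Besov spaces}, Comment. Math. Univ. Carolin. 33 (1992), 57--66.

\bibitem[Tr]{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem[W]{W} J. Weigt, \emph{Endpoint Sobolev bounds for fractional Hardy--Littlewood maximal operators}, Math. Z. 301 (2022), 2317--2337.

\end{thebibliography}

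\end{document}
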